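# Exact mobility edges of slowly varying chains as percolation thresholds, and the topological Anderson phase beyond nearest neighbours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mobility edges of chains whose parameters are smooth functions of $2\pi\beta j^u+\phi$, $0<u<1$, for any number of orbitals and any finite hopping range. If the energies at which bands touch form a null set, the absolutely continuous spectrum consists of the intervals between two phase-space percolation thresholds of each Bloch band. For periodic analytic modulations, the states outside these intervals and away from band touchings are exponentially localized, for almost every strength of a boundary potential. We evaluate the thresholds for the Su-Schrieffer-Heeger chain with third-neighbour hopping and show that mobility edges enter its topological Anderson phase. Special cases prove the formulas of Lu, Xu and Zhang and the four edges found numerically in the Kitaev chain. The band-overlap rule, which is the usual way to obtain such edges, fails for arbitrarily weak third-neighbour hopping.

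## 1. Introduction

The Su-Schrieffer-Heeger (SSH) chain [1] is the standard example of a one-dimensional topological insulator. Its nontrivial phase carries a zero mode at an open end. Disorder can create such a mode in a trivial chain, which is then called a topological Anderson insulator (TAI) [2].

Slowly varying modulations are, in turn, a standard source of mobility edges in one dimension. For the potential $V\cos(2\pi\beta j^u)$ the edges are $\pm(2-V)$ [3]. Stolz proved this [4], and Simon and Zhu computed the Lyapunov exponent of the continuum version [5]. Stolz's method extends to nearest-neighbour chains with a unit cell [6], and sufficient conditions for absolutely continuous spectrum are known for block Jacobi matrices [7]. Explicit edges are usually obtained from a heuristic *band-overlap rule*: freeze the modulation, and call an energy extended if it lies in a band of every frozen chain [3,8,9].

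Lu, Xu and Zhang [10] applied this rule to a slowly varying SSH chain and found mobility edges inside its TAI phase. Liu, Yan and Guo [11] located four mobility edges of a slowly varying Kitaev chain numerically.

This leaves two questions: when is the rule correct, and what replaces it when several channels propagate and convert into one another? We answer both with a minimax formula, proved for every $0<u<1$, every $\beta>0$ and every $\phi$. The link between open classical orbits and extended states is familiar from adiabatic quasiperiodic problems [12]. Our proofs adapt traces of commutators [13], quantized currents [14], decoupling by barriers [15], phase-space weights [16] and positive commutators [17].

Section 2 defines the model. Section 3 locates the TAI phase, Sec. 4 states the results on mobility edges, and Sec. 5 concludes. The proofs of the results in Sec. 4 are in the appendices.

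## 2. Model and Hamiltonian

Fix $0<u<1$, $\beta>0$ and $\phi\in\mathbb R$. Put $\theta(x)=2\pi\beta x^u+\phi$ and $\theta_j=\theta(j)$. We study the one-particle Hamiltonian

$$H=\sum_{j\ge1}\Big[c_j^\dagger h_0(\theta_j)c_j+\sum_{r=1}^R\big(c_j^\dagger h_r(\theta_j)c_{j+r}+\mathrm{h.c.}\big)\Big]\tag{1}$$

on $\ell^2(\mathbb N;\mathbb C^n)$. The $n\times n$ profiles $h_r(\theta)$ and all their derivatives are bounded, and $h_0$ is Hermitian. The profiles need not be periodic or invertible. The position operator is denoted by $X$.

The frozen Bloch matrix

$$h(\theta,k)=h_0(\theta)+\sum_{r=1}^R\big(h_r(\theta)e^{irk}+\mathrm{h.c.}\big)\tag{2}$$

has bands $\varepsilon_1\le\dots\le\varepsilon_n$. These are functions on the cylinder $\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$.

Our main example is the SSH chain with third-neighbour hopping $0\le t<1$:

$$H=\sum_{j\ge1}\big(v_jc^\dagger_{j,B}c_{j,A}+c^\dagger_{j,B}c_{j+1,A}+t\,c^\dagger_{j+1,B}c_{j,A}+\mathrm{h.c.}\big),\qquad v_j=v+\Delta\cos\theta_j,\tag{3}$$

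with $v\ge0$ and $\Delta>0$. The model of Ref. [10] is the case $t=0$. With $t_\pm=1\pm t$ and $M=v+\Delta\cos\theta$, the bands are $\pm\varepsilon$, where

$$\varepsilon^2=(M+t_+\cos k)^2+t_-^2\sin^2k.\tag{4}$$

## 3. Topological phase diagram

As in the analytical treatment of Ref. [10], we identify the nontrivial phase by a normalizable zero mode. Assume $M_-:=v-\Delta>2\sqrt t$. On sublattice $A$ the zero mode obeys

$$t\psi_{j-1}+v_j\psi_j+\psi_{j+1}=0,\qquad\psi_0=0.$$

The ratios $r_j=-\psi_{j+1}/\psi_j$ satisfy $r_1=v_1$ and $r_j=v_j-t/r_{j-1}$, so $r_j\ge M_-/2$ by induction. On $[M_-/2,\infty)$ this recursion is a contraction with constant $4t/M_-^2<1$. Its fixed point is $r(v_j)$, where $r(M)=(M+\sqrt{M^2-4t})/2$.

Since $v_j-v_{j-1}\to0$, we have $r_j-r(v_j)\to0$. Equidistribution of $\theta_j$ modulo $2\pi$ then gives

$$\Lambda:=\lim_{j\to\infty}\frac{\ln|\psi_j|}{j}=\frac1{2\pi}\int_0^{2\pi}\ln r(v+\Delta\cos\theta)\,d\theta .\tag{5}$$

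On sublattice $B$ the solution is $t^{-j}\psi_j$, which grows, or zero if $t=0$. Thus there is one zero mode for $\Lambda<0$ and none for $\Lambda>0$.

The function $\ln r$ is increasing and strictly concave, and it vanishes at $M=1+t$. The unmodulated chain is therefore trivial for $v>1+t$. For $0<\Delta<(1-\sqrt t)^2$, Jensen's inequality gives $\Lambda<0$ at $v=1+t$. Hence $\Lambda$ has a unique zero $v_c(\Delta)>1+t$, and the chain is a TAI for

$$1+t<v<v_c(\Delta),\qquad 0<\Delta<(1-\sqrt t)^2.\tag{6}$$

At $t=0$ one recovers $v_c=1+\Delta^2/4$ [10].

## 4. Localization transition and mobility edges

We return to the general model (1). An *escape path* is a continuous curve $\gamma:[0,\infty)\to\mathbb R\times\mathbb T$ along which $\theta\to+\infty$. The two percolation thresholds of band $a$ are

$$\boxed{E_a^-=\inf_\gamma\,\limsup_{s\to\infty}\varepsilon_a(\gamma(s)),\qquad E_a^+=\sup_\gamma\,\liminf_{s\to\infty}\varepsilon_a(\gamma(s)).}\tag{7}$$

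Let $\mathcal T$ be the closed set of touching energies: $E\in\mathcal T$ if two of the bands tend to $E$ along one sequence of points with $\theta\to\infty$. Define

$$\mathcal E=\bigcup_a(E_a^-,E_a^+)\setminus\mathcal T,\qquad \mathcal L=\mathbb R\setminus\Big(\mathcal T\cup\bigcup_a[E_a^-,E_a^+]\Big),$$

where an interval with reversed endpoints is empty.

**Theorem 1.** *The absolutely continuous spectral projection of $H$ is nonzero on every Borel subset of $\mathcal E$ of positive Lebesgue measure, and it vanishes on $\mathcal L$. In particular, if $\mathcal T$ has measure zero, then*

$$\sigma_{\rm ac}(H)=\bigcup_{a:\,E_a^-<E_a^+}[E_a^-,E_a^+].\tag{8}$$

A state with an absolutely continuous component spreads ballistically in time average [18]. The next theorem describes both sides of the edges further.

**Theorem 2.** *Let the profiles be $2\pi$-periodic.*

*(i) Let $\psi=f(H)\psi_0$, with $f\in C_c^\infty(\mathcal L)$ and $\psi_0$ finitely supported. Then $\|X^Ne^{-i\tau H}\psi\|\le C_{N,\epsilon}(1+|\tau|)^\epsilon$ for all $N,\epsilon>0$.*

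*(ii) Let the profiles also be real analytic, and let $K$ be an exponentially decaying on-site potential. There is a set $Z$ of Hausdorff dimension zero, independent of $K$, such that for $E\in\mathcal L\setminus Z$ every polynomially bounded solution of $(H+K)\psi=E\psi$ decays exponentially. If $K\ge0$ and its range is cyclic for $H$, then for almost every $\lambda$ the spectrum of $H+\lambda K$ in $\mathcal L$ is pure point, with exponentially decaying eigenfunctions.*

*(iii) Let $E\notin\mathcal T$. Suppose that on the torus the level sets $\{\varepsilon_a=E\}$ contain no critical point, and that each of their components has nonzero winding in $\theta$. Then the spectrum near $E$ is purely absolutely continuous, apart from finitely many eigenvalues.*

In (ii) one can always take $K=e^{-X}$. For the chain (3) with $t>0$ the hopping matrix is invertible, so the projection on the first cell also works.

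An escape path visits every large $\theta$, and so

$$E_a^-\ge\limsup_{\theta\to\infty}\min_k\varepsilon_a,\qquad E_a^+\le\liminf_{\theta\to\infty}\max_k\varepsilon_a.\tag{9}$$

The right-hand sides are the edges predicted by the overlap rule. Equality holds whenever the extremizing momenta can be chosen continuously in $\theta$. For example, a single band $T(k)+V(\theta)$ with any finite-range dispersion has thresholds $\min T+\limsup V$ and $\max T+\liminf V$. For $T=2\cos k$ this is Stolz's formula. The inequalities can be strict when the extremum jumps between distant momenta.

For the SSH chain, $\mathcal T\subset\{0\}$. For $M\ge0$ put

$$d(M)=\begin{cases}t_-\sqrt{1-M^2/(4t)},&M<4t/t_+,\\ |M-t_+|,&M\ge4t/t_+.\end{cases}$$

**Corollary.** *Let*

$$E_{c1}=\max\big\{d(\max(v-\Delta,0)),\ v+\Delta-1-t\big\},\qquad E_{c2}=1+t+v-\Delta.\tag{10}$$

*The absolutely continuous spectrum of (3) is $\{E_{c1}\le|E|\le E_{c2}\}$ if $E_{c1}<E_{c2}$, and is empty otherwise. All other energies, except possibly $0$ and $\pm E_{c1}$, belong to $\mathcal L$. If $v-\Delta>4t/t_+$ or $v=0$, then Theorem 2(iii) applies throughout $E_{c1}<|E|<E_{c2}$.*

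Two regimes behave differently.

**(a)** For $\Delta\le v$, the overlap rule is exact. At $t=0$ the positive edges are $v\pm(1-\Delta)$ for $v>1$ and $1\pm(v-\Delta)$ for $v<1$, which proves the formulas of Ref. [10]. Throughout the TAI region (6), for every $0\le t<1$, they are

$$E_c=v\pm(1+t-\Delta).$$

The modulation-induced zero mode thus coexists with two absolutely continuous bands, each of width $2(1+t-\Delta)$.

**(b)** For $\Delta>v$ and $t>0$, the rule puts the upper edge at $1+t$, whereas Eq. (10) gives $1+t-(\Delta-v)$. The error is qualitative in the window

$$v+2t<\Delta<2+2t-v,\qquad 0\le v<1.$$

There every energy with $\max(1-t,\,v+\Delta-1-t)<|E|<1+t$ propagates in every frozen chain, yet $H$ has no absolutely continuous spectrum.

The Kitaev chain with unit hopping, pairing $0<\Delta_p<1$ and potential $V\cos\theta_j$ belongs to regime (b). After $k\to k+\pi$, its bands are $1+\Delta_p$ times those of Eq. (4), with $v=0$, $t=(1-\Delta_p)/(1+\Delta_p)$ and $\Delta=V/(1+\Delta_p)$. Its edges are therefore $\pm2\Delta_p$ and $\pm(2-V)$, and they disappear at $V=2-2\Delta_p$. These are the values observed numerically in Ref. [11].

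## 5. Conclusion

The mobility edges of a slowly varying chain are the thresholds (7), and they do not depend on $u$, $\beta$ or $\phi$. The overlap rule gives only the bound (9). It is exact in the TAI region (6), but it can predict entire extended bands that do not exist.

The set $\mathcal T$ cannot be dropped from Theorem 1. Two decoupled chains with bands $2\cos k\pm3\cos\theta$ have no absolutely continuous spectrum, although their upper ordered band has thresholds $1$ and $2$. We have not excluded embedded singular spectrum where open and closed orbits coexist. Pure point spectrum is proved for almost every boundary strength, and not for a prescribed one.

## Appendix A. Phase-space cutoffs

Put $\rho=1-u$. Let $S^s$ be the class of smooth matrix functions $p(x,k)=\sum_rp_r(x)e^{irk}$ that vanish for $x\le0$ and satisfy

$$\|\partial_x^\alpha\partial_k^{\alpha'}p\|\le C_{\alpha\alpha'}(1+|x|)^{s-\alpha\rho}.$$

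Define $(\mathrm{Op}(p)\psi)_j=\sum_rp_r(j)\psi_{j+r}$, with $\psi_l=0$ for $l\le0$.

The coefficients $p_r$ decay faster than any power of $r$. Hence $X^{-s}\mathrm{Op}(p)$ and $\mathrm{Op}(p)X^{-s}$ are bounded, and operators of negative order are compact. For $p\in S^0$, the difference $\mathrm{Op}(p)^\dagger-\mathrm{Op}(p^\dagger)$ is compact.

For $p\in S^s$ and $q\in S^{s'}$, the product $\mathrm{Op}(p)\mathrm{Op}(q)$ has symbol $\sum_rp_r(x)e^{irk}q(x+r,k)$. By Taylor's formula this equals

$$\sum_{\alpha<N}\frac1{\alpha!}(-i\partial_k)^\alpha p\;\partial_x^\alpha q\pmod{S^{s+s'-N\rho}}.\tag{A1}$$

A bounded function of $(\theta,k)$ with bounded derivatives becomes an element of $S^0$ on substituting $\theta(x)$ and cutting off inside $0<x<1/2$. In this sense $H=\mathrm{Op}(\tilde h)$ with $\tilde h-h\in S^{-\rho}$.

Given $E$ and $\delta>0$, write

$$I=[E-\delta,E+\delta],\qquad\Pi=1_I(H),\qquad\Sigma=\{(\theta,k):\operatorname{dist}(E,\operatorname{spec}h)<3\delta\}.$$

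**Lemma.** *Let $\chi\in S^s$ be scalar and locally constant on $\Sigma\cap\{x>x_*\}$. Then $X^N[H,\mathrm{Op}\chi]\Pi$ is bounded for every $N$, and in particular $[H,\mathrm{Op}\chi]\Pi$ is trace class. For fixed $x_*$ and $N$, the norms are bounded by a constant times finitely many $S^s$ seminorms of $\chi$.*

*Proof.* By (A1), up to a remainder of arbitrarily low order, the commutator is $\mathrm{Op}(p)$ with $p$ vanishing on $\Sigma$ and for $x\le\max(x_*,1)$.

For $|z-E|<3\delta$, the function $q_z=p(h-z)^{-1}$ is a symbol of the same order, analytic in $z$. By (A1),

$$\mathrm{Op}(p)=\mathrm{Op}(q_z)(H-z)+\mathrm{Op}(p_z')$$

up to a remainder of arbitrarily low order. Here $p_z'$ is supported in $\operatorname{supp}p$, and its order is lower by $\rho$. Iterating gives

$$[H,\mathrm{Op}\chi]=C_z(H-z)+R_z,$$

with $C_z$ analytic in $z$ and $X^NR_z$ bounded uniformly on $|z-E|=2\delta$.

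Multiply on the right by $(z-H)^{-1}\Pi$, which has norm at most $1/\delta$ on this circle, and integrate. The analytic term drops out, leaving

$$[H,\mathrm{Op}\chi]\Pi=\frac1{2\pi i}\oint R_z(z-H)^{-1}\Pi\,dz.\qquad\square$$

## Appendix B. Derivation of the mobility edges

Let $E\notin\mathcal T$. For small $\delta$ and large $\theta_*$, the matrix $h$ has at most one eigenvalue in $[E-6\delta,E+6\delta]$, counted with multiplicity, whenever $\theta\ge\theta_*$. It suffices to prove Theorem 1 near each such $E$.

### B.1 Between the thresholds

Let $E_a^-<E<E_a^+$. After decreasing $\delta$, there are escape paths $\gamma_-$ and $\gamma_+$ on which $\varepsilon_a<E-6\delta$ and $\varepsilon_a>E+6\delta$, respectively. Since $\varepsilon_a$ is Lipschitz, we may take them to be self-avoiding paths on a fine square grid. After increasing $\theta_*$, they start on the circle $\theta=\theta_*$ and never return to it.

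Adding a point at infinity turns the half-cylinder $\theta\ge\theta_*$ into a disc. The two disjoint paths form a crosscut, which divides the disc into two regions. Call one of them $\Omega$.

Choose $g\in C_c^\infty(E-5\delta,E+5\delta)$ equal to $1$ on $[E-3\delta,E+3\delta]$. Set $\chi=1_\Omega\,g(\varepsilon_a)$, cut off smoothly near $\theta=\theta_*$. The function $g(\varepsilon_a)$ vanishes near both paths, and $\varepsilon_a$ is a uniformly isolated eigenvalue on its support. Hence $\chi\in S^0$.

For large $\theta$, the function $\chi$ is locally constant on $\Sigma$. It equals $1_\Omega$ where band $a$ is close to $E$, and zero where another band is. With $P=\mathrm{Op}\chi$, the Lemma shows that

$$\nu(S)=\operatorname{Tr}\big(i[H,P]1_S(H)\big),\qquad S\subset I,$$

is a complex measure. We now compute it.

Let $f$ be continuous and supported in the interior of $I$. Let $F$ be smooth, with $F=1$ on $[0,1]$ and $F=0$ on $[2,\infty)$, and put $F_L=F(X/L)$. Since $F_LP$ has finite rank, $\operatorname{Tr}([H,F_LP]f(H))=0$. Therefore

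$$\begin{aligned}\int f\,d\nu&=-\lim_{L\to\infty}\operatorname{Tr}\big(i[H,F_L]Pf(H)\big)\\&=-\lim_{L\to\infty}\frac1L\sum_jF'(j/L)\int_{\mathbb T}\chi\operatorname{tr}\big(\partial_kh\,f(h)\big)(\theta_j,k)\frac{dk}{2\pi}.\end{aligned}\tag{B1}$$

To justify the second line, note that $i[H,F_L]=L^{-1}F'(X/L)\mathrm{Op}(\partial_k\tilde h)+O(1/L)$ in trace norm. For polynomial $f$, the two expressions under the limits differ by $O(L^{-\rho})$, by (A1). Both are bounded by $C\sup|f|$ uniformly in $L$, with the supremum taken over a fixed compact interval. Uniform approximation then covers continuous $f$.

Put $\Phi(e)=\int_{-\infty}^ef$. The integrand in (B1) is $1_\Omega\,\partial_k\Phi(\varepsilon_a)$. A generic circle $\theta=\mathrm{const}$ meets $\Omega$ in finitely many arcs, whose endpoints lie on $\gamma_\pm$. On $\gamma_-$ we have $\Phi(\varepsilon_a)=0$, and on $\gamma_+$ we have $\Phi(\varepsilon_a)=\int f$.

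The region $\Omega$ always lies on the same side of $\gamma_+$, and the signed number of crossings of the circle by $\gamma_+$ is one. The $k$ integral is thus $\pm(2\pi)^{-1}\int f$ with a fixed sign. By continuity this holds for all large $\theta$. Since $\int_0^\infty F'=-1$, we obtain

$$d\nu=\pm\frac{dE}{2\pi}\quad\text{in the interior of }I.$$

Hence $1_S(H)\ne0$ for every $S\subset I$ of positive measure. Removing from $S$ a null set that carries the singular spectrum proves the first assertion of Theorem 1.

### B.2 Outside the thresholds

Let $E\in\mathcal L$. Choose $\delta$ so that each band satisfies $E+6\delta<E_a^-$ or $E-6\delta>E_a^+$.

Tile the cylinder with closed squares whose side $\ell\le1$ divides $2\pi$. Take $\ell$ so small that $h$ varies by less than $\delta$ over a distance $3\ell$. Mark the squares in $\theta\ge\theta_*$ whose distance from $\Sigma$ is less than $\ell$. A *cluster* is a maximal family of marked squares connected through sides or corners.

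On a marked square exactly one band stays within $4\delta$ of $E$, and it is the same band throughout a cluster. An infinite cluster would contain an escape path, by König's lemma. That would give $E_a^-\le E+4\delta$ and $E_a^+\ge E-4\delta$, a contradiction. All clusters are therefore finite.

For large $m$, let $G_m$ be the union of $\{\theta\le2\pi m\}$ and the finitely many clusters that meet it. Every boundary point of $G_m$ belongs to an unmarked square, so

$$\operatorname{dist}(\partial G_m,\Sigma)\ge\ell.\tag{B2}$$

Mollify $1_{G_m}$ over a radius $\ell/2$ to obtain $\chi_m$, and put $P_m=\mathrm{Op}\chi_m$. These operators have finite rank, are uniformly bounded, and tend weakly to $1$. The $S^N$ seminorms of $1-\chi_m$ are $O(m^{-N})$. By the Lemma,

$$\|[H,P_m]\Pi\|_1=O(m^{-N})\quad\text{for every }N.\tag{B3}$$

Let $\psi=\Pi\psi$ have an absolutely continuous spectral measure with density at most $D$, and put $\psi_\tau=e^{-i\tau H}\psi$. Plancherel's theorem gives Rosenblum's bound $\int|\langle\varphi,\psi_\tau\rangle|^2d\tau\le2\pi D\|\varphi\|^2$ [19]. Also $\langle\psi_\tau,P_m\psi_\tau\rangle\to0$ as $\tau\to\infty$. Expanding the commutator in its singular vectors yields

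$$|\langle\psi,P_m\psi\rangle|\le\int_0^\infty|\langle\psi_\tau,[H,P_m]\psi_\tau\rangle|\,d\tau\le2\pi D\|[H,P_m]\Pi\|_1 .$$

Letting $m\to\infty$ gives $\psi=0$. Such vectors are dense in the absolutely continuous part of $\operatorname{Ran}\Pi$. This completes the proof of Theorem 1. $\square$

### B.3 Proof of Theorem 2(i)

For periodic profiles we mark squares on the whole cylinder, and the marking is periodic. A cluster containing both a square and a translate of it by a nonzero multiple of $2\pi$ would contain an escape path. The clusters therefore have uniformly bounded size, and $P_m\varphi$ is supported in $j\le Cm^{1/u}$ for every $\varphi$.

By a partition of unity we may assume $\operatorname{supp}f\subset I$. The vector $\psi$ decays faster than any power, because $f$ is smooth and $H$ has finite range. Duhamel's formula and (B3) give

$$\|(1-P_m)\psi_\tau\|\le C_N(1+|\tau|)m^{-N}\quad\text{for every }N.$$

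Thus $\|X^{N'}\psi_\tau\|\le C_{N'}(1+|\tau|)$ for every $N'$. Now use $\|X^N\psi_\tau\|\le\|X^{N'}\psi_\tau\|^{N/N'}\|\psi\|^{1-N/N'}$ with $N'$ large. $\square$

## Appendix C. Exponential localization

We prove Theorem 2(ii). Define

$$x_m=\theta^{-1}(2\pi m),\qquad\hbar=\hbar_m=\theta'(x_m)\asymp m^{-\rho/u},\qquad y_j=\hbar(j-x_m).$$

Then $\theta(x_m+y/\hbar)=2\pi m+y+O(1/m)$ for bounded complex $y$.

For an integer $Y$, let $H_{m,Y}$ be the restriction of $H$ to the window $W=\{j:|y_j|\le Y\}$. Let $Z_Y$ consist of the energies such that, for every $N$, $\operatorname{dist}(E,\operatorname{spec}H_{m,Y})<m^{-N}$ for infinitely many $m$. The matrix $H_{m,Y}$ has $O(m^{\rho/u})$ eigenvalues, so $Z=\bigcup_YZ_Y$ has Hausdorff dimension zero.

Fix $E\in\mathcal L\setminus Z$. On the cylinder with coordinates $z=(y,k)$, let $G$ be the union of $\{|y|\le2\pi\}$ and the clusters that meet it. It satisfies (B2). Choose $Y$ with $G\subset\{|y|\le Y-3\}$.

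Let $\psi$ be a polynomially bounded solution, and let $s_m$ be its norm on the *core* $|y_j|\le\pi+1$. We claim that for large $m$,

$$s_m\le e^{-c/\hbar_m}\max_{|m'-m|\le Y}s_{m'}.\tag{C1}$$

Call a quantity *negligible* if it is $O(e^{-c/\hbar})$ for some $c>0$ independent of $m$. We may assume $\psi1_W\ne0$, and we set $\varphi=\psi1_W/\|\psi1_W\|$. The vector $\xi=(H-E)\varphi$ is bounded. Up to a negligible term from $K$, it is supported within $R$ sites of the ends of $W$.

Introduce Gaussian wave packets and the corresponding transform:

$$g_z(j)=e^{-(y_j-y)^2/2\hbar+ikj},\qquad F(z)=\sum_j\overline{g_z(j)}\varphi_j,\qquad\varphi=\frac1{2\pi\sqrt{\pi\hbar}}\int F(z)g_z\,dz.\tag{C2}$$

**Step 1: $F$ is negligible within distance $\ell/4$ of $\partial G$.**

Let $U$ be the open $\ell/2$-neighbourhood of $\partial G$, and let $D(z)=\operatorname{dist}(z,U^c)\le Y$. For $0<\epsilon\le\kappa$, let $z_0=(y_0,k_0)$ maximize $|F|e^{\epsilon D/\hbar}$. It suffices to show that this maximum is $O(\hbar^{-1/2})$. That is immediate if $z_0\notin U$, so let $z_0\in U$.

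Completing the square, and using that $D$ is 1-Lipschitz, gives for complex $w$

$$\Big|\sum_j\overline{g_{z_0}(j)}e^{w(y_j-y_0)/\hbar}\varphi_j\Big|\le e^{(|w|^2/2+\epsilon|w|)/\hbar}|F(z_0)|.$$

Cauchy's estimate on $|w|=\alpha\hbar/\kappa$ then yields

$$\Big|\sum_j\overline{g_{z_0}(j)}(y_j-y_0)^\alpha\varphi_j\Big|\le(5\kappa)^\alpha|F(z_0)|,\qquad1\le\alpha\le N:=\lfloor\kappa^2/\hbar\rfloor.\tag{C3}$$

The sum $\sum_j\overline{g_{z_0}(j)}\xi_j$ is negligible, because $|y_0|\le Y-2$. We have

$$\overline{g_{z_0}(j-r)}=\overline{g_{z_0}(j)}\,e^{irk_0+r(y_j-y_0)-r^2\hbar/2}.$$

The same sum therefore equals $\sum_j\overline{g_{z_0}(j)}b(y_j)\varphi_j$, where $b$ is analytic and uniformly bounded in a fixed complex neighbourhood of $[-Y,Y]$, and $b(y_0)=h(z_0)-E+o(1)$. In particular $\|b^{(\alpha)}\|\le C\alpha!\,C_0^\alpha$ on $[-Y,Y]$.

Expand $b$ about $y_0$ with a remainder of order $N$. The remainder times the Gaussian is at most

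$$C\sup_s(C_0|s|)^Ne^{-s^2/2\hbar}\le C(C_0\kappa)^N.$$

Since $z_0\notin\Sigma$, Eq. (C3) gives, for small fixed $\kappa$ and large $m$,

$$2\delta|F(z_0)|\le C\sum_{\alpha\ge1}(5C_0\kappa)^\alpha|F(z_0)|+Ce^{-c_1/\hbar},$$

with $c_1>0$ independent of $\epsilon$. Fix $\kappa$ so that the first term on the right is at most $\delta|F(z_0)|$. Taking $\epsilon\le\min(\kappa,c_1/Y)$ proves Step 1.

**Step 2: the part of $\varphi$ inside $G$ is an approximate eigenvector.**

In (C2), discard the $\ell/4$-neighbourhood of $\partial G$ and the region $|y|>Y+1$. Both contributions are negligible. What remains is $\varphi'+\varphi''$, coming from inside and outside $G$, respectively. The vector $\varphi'$ is negligible on $|y_j|>Y-2$, and $\varphi''$ is negligible on the core.

Up to negligible terms,

$$\|(H-E)\varphi'\|^2=\langle(H-E)\varphi',\xi\rangle-\langle\varphi',(H-E)^2\varphi''\rangle.$$

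The first term is negligible by the supports. For the second, it suffices to bound $\sum_j\overline{g_z(j)}\,((H-E)^2g_{z'})(j)$ uniformly for $z\in G$, $|y'|\le Y+1$ and $|z-z'|\ge\ell/2$. If $|y-y'|\ge\ell/4$, the Gaussians make it negligible.

Otherwise we may take $\omega=k'-k\in[\ell/4,2\pi-\ell/4]$. Terms with $|y_j|>Y-1$ are negligible. By the residue theorem, the remaining sum is

$$\oint\tilde b(\zeta)\,e^{-[(\zeta-y)^2+(\zeta-y')^2]/2\hbar}\,\frac{e^{i\omega x}}{e^{2\pi ix}-1}\,dx,\qquad\zeta=\hbar(x-x_m),$$

where $\tilde b$ is analytic and bounded like $b$. The contour is a rectangle. Its vertical sides pass through half-integer $x$ near $\operatorname{Re}\zeta=\pm(Y-1)$. Its horizontal sides lie at $\operatorname{Im}\zeta=\pm\eta$, with $\eta\le\ell/8$ small and fixed.

On this contour the integrand is bounded by

$$C\exp\Big\{\hbar^{-1}\Big[(\operatorname{Im}\zeta)^2-\tfrac\ell4|\operatorname{Im}\zeta|-\tfrac12(\operatorname{Re}\zeta-y)^2\Big]\Big\},$$

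which is negligible on all four sides. Thus $(H-E)\varphi'$ is negligible.

**Step 3: conclusion.**

By Step 2, $(H_{m,Y}-E)1_W\varphi'$ is negligible. Since $E\notin Z$, the inverse of $H_{m,Y}-E$ is polynomially bounded for large $m$. So $\varphi'$ is negligible, and hence $\varphi$ is negligible on the core. The window is covered by the cores with $|m'-m|\le Y$, which proves (C1).

Iterate (C1) $\lfloor m/(2Y)\rfloor$ times and use the polynomial bound on $\psi$. This gives $s_m\le Ce^{-c'm/\hbar_m}$. The cores cover all large $j$, and $j\asymp m^{1/u}\asymp m/\hbar_m$ on the $m$th core. Therefore $\psi$ decays exponentially.

Two standard facts finish the proof. First, spectrally almost every energy admits a nonzero polynomially bounded solution [20]. Hence $H+\lambda K$ has no continuous spectral weight on $\mathcal L\setminus Z$.

Second, for bounded $K\ge0$ and a Lebesgue null set $Z$, spectral averaging gives $K1_Z(H+\lambda K)K=0$ for almost every $\lambda$ [21]. The range of $1_Z(H+\lambda K)$ is then invariant under $H$ and orthogonal to $\operatorname{Ran}K$. It is zero by cyclicity. $\square$

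## Appendix D. Absence of singular continuous spectrum

We prove Theorem 2(iii). We use the following fact [13]: if $H_s$ is bounded and self-adjoint with purely singular spectrum, $B$ is bounded, and $[H_s,B]$ is trace class, then $\operatorname{Tr}[H_s,B]=0$.

To see this, write the space as $\bigoplus_iL^2(\mu_i)$. For $i\le N$, cover all but $1/N$ of the mass of $\mu_i$ by finitely many disjoint intervals of total length below $N^{-2}$. The projections $Q_N$ on the span of their indicator functions tend strongly to $1$, and $\|[H_s,Q_N]\|_1\le2/N$. Hence $\operatorname{Tr}[H_s,B]=\lim\operatorname{Tr}([Q_N,H_s]B)=0$.

Each level curve is a periodic orbit of $\dot\theta=\partial_k\varepsilon_a$, $\dot k=-\partial_\theta\varepsilon_a$, on which the mean of $\dot\theta$ is nonzero. Choose a smooth real function $\sigma$ on the torus that equals the reciprocal of this mean near each curve. Solve $\dot g=1-\sigma\dot\theta$ on each curve, and extend $g$ smoothly to the torus. Define

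$$V=i[H,X],\qquad O=\mathrm{Op}\,\sigma,\qquad J=\mathrm{Op}(g/\theta'),\qquad A=VO+i[H,J].$$

Here $g/\theta'\in S^\rho$. By (A1), $A$ equals $\mathrm{Op}(p)$ up to a compact operator, where

$$p=(\sigma+\partial_\theta g)\,\partial_kh-\partial_kg\,\partial_\theta h.$$

In a normalized eigenvector of $h$ with eigenvalue $E$, the expectation of $p$ is $\sigma\dot\theta+\dot g=1$. By compactness, $p+C_1(h-E)^2\ge3/4$ for some $C_1$. Quantizing the square root of $p+C_1(h-E)^2-1/2$ gives

$$\operatorname{Re}A+C_1(H-E)^2\ge\tfrac13-Q,\tag{D1}$$

with $Q\ge0$ of finite rank. Choose $\delta$ so that $C_1\delta^2<1/6$ and $\sigma$ is locally constant on $\Sigma$.

Let $w=(1+X/L)^{-1}$, which is Hilbert-Schmidt, and consider the bounded operator $B=XwO+wJw$. We have

$$i[H,w]=-L^{-1}wVw,\qquad i[H,Xw]=wVw,\qquad[w,O]=L^{-1}w[O,X]w,$$

and $\|wJ\|+\|Jw\|=O(L^\rho)$. It follows that

$$i[H,B]=w(A+R_L)w+Xw\,i[H,O],\qquad\|R_L\|\le CL^{-u}.$$

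By the Lemma, the last term multiplied on the right by $\Pi$ has trace norm bounded uniformly in $L$.

Let $\Pi_s\le\Pi$ be the projection on the singular subspace in $I$. Then $\operatorname{Tr}(\Pi_s[H,B]\Pi_s)=0$. In Hilbert-Schmidt norm,

$$\|(H-E)w\Pi_s\|_2\le(\delta+\|V\|/L)\|w\Pi_s\|_2.$$

Taking the real part of the trace and using (D1) gives

$$\big(\tfrac13-C_1\delta^2-o(1)\big)\|w\Pi_s\|_2^2\le C\qquad(L\to\infty).$$

Since $w\uparrow1$, the projection $\Pi_s$ has finite rank. $\square$

## Appendix E. Thresholds of the SSH chain

By chiral symmetry it suffices to treat the positive band. Put $s=\cos k$ and $M_\pm=v\pm\Delta$. Then

$$\varepsilon^2=M^2+2t_+Ms+4ts^2+t_-^2$$

is convex in $s$. Consequently $\min_k\varepsilon=d(|M|)$ and $\max_k\varepsilon=|M|+t_+$.

*Lower threshold.* The function $d$ decreases on $[0,t_+]$ and increases afterwards, so $\max_\theta d(|M|)=E_{c1}$. By (9), $E^-\ge E_{c1}$. If $t>0$ or $\Delta\le v$, the minimizing momentum can be chosen continuously, and equality holds.

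*Upper threshold.* The path $k=0$ gives $E^+\ge t_++M_-=E_{c2}$. For $\Delta\le v$, equality follows from (9).

For $\Delta>v$, consider the loop around the cylinder on which $\theta\in[0,\pi]$ and $M$ is the point of $[M_-,M_+]$ nearest to $-t_+s$. Every escape path crosses all sufficiently distant forward translates of this loop.

Where $M=-t_+s$, Eq. (4) gives $\varepsilon\le t_-$. Where $M=M_-$ or $M=M_+$, convexity bounds $\varepsilon$ by its values at the ends of the corresponding interval of $s$. These are at most $\max(t_-,t_++M_-)$, since $t_+-M_+\le t_++M_-$. Hence

$$E_{c2}\le E^+\le\max(E_{c2},t_-),\qquad E^-\ge E_{c1}\ge t_-.$$

In every case $(E^-,E^+)=(E_{c1},E_{c2})$, both intervals being empty when $t=0$ and $\Delta>v$. Also $[E^-,E^+]\subset[E_{c1},E_{c2}]\cup\{E_{c1}\}$.

*Open orbits.* Let $E_{c1}<E<E_{c2}$. If $M_->4t/t_+$, then $\partial_s\varepsilon^2>0$, so for each $\theta$ the equation $\varepsilon=E$ has one simple root $s\in(-1,1)$. If $v=0$, then $\varepsilon>E$ at $s=\pm1$ and $\min_s\varepsilon<E$, so there are two simple roots. In both cases the level set consists of graphs over the whole $\theta$ circle on which $\partial_k\varepsilon\ne0$, and Theorem 2(iii) applies. $\square$
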